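\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mA}{\mathbb{A}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\ch}{\operatorname{ch}}

\title{Riemann-Roch for Hilbert schemes of points on singular surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We construct a virtual structure sheaf, a virtual fundamental class and virtual Chern classes on the Hilbert scheme of points of any local complete intersection surface, and relate them by a Riemann-Roch formula. We then show that their tautological numbers are given by the universal polynomials of Ellingsrud, G\"ottsche and Lehn. Virtual forms of the Lehn, Verlinde and G\"ottsche formulas follow for all projective local complete intersection surfaces, smoothable or not.
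\end{abstract}

\section{Introduction}

This paper extends the intersection theory of Hilbert schemes of points from smooth surfaces to local complete intersection (lci) surfaces. The surface $S$ may be reducible or non-reduced, its singularities need not be isolated, and it need not admit a smoothing. We put a derived structure on the Hilbert scheme $S^{[n]}$ and use it to define a class $\sO^{\vir}$ in G-theory, a class $[S^{[n]}]^{\vir}$ of dimension $2n$, and substitutes for all characteristic classes of the tangent bundle. We prove Riemann-Roch for these classes and determine their tautological numbers.

The resulting formulas can be used without derived geometry. For example, Lehn's formula \cite{Le}, proved for smooth surfaces by Voisin \cite{Vo} and Marian-Oprea-Pandharipande \cite{MOP}, holds unchanged.

\begin{proposition}
\label{lehn}
Let $S$ be a projective lci surface with canonical class $K$, and let $L$ be a line bundle on $S$. Then
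\[
\sum_{n\geq 0} z^n\int_{[S^{[n]}]^{\vir}} s_{2n}(L^{[n]})=\frac{(1-w)^a(1-2w)^b}{(1-6w+6w^2)^c},
\qquad z=\frac{w(1-w)(1-2w)^4}{(1-6w+6w^2)^3},
\]
where $a=LK-2K^2$, $b=(L-K)^2+3\chi(\sO_S)$ and $c=\chi(L)$.
\end{proposition}

\noindent If $S$ is integral with du Val singularities, the virtual class is the fundamental cycle of the reduced Hilbert scheme, so this is a classical statement. Further formulas are collected in \S\ref{applications}.

Recall that for a smooth surface $S^{[n]}$ is smooth of dimension $2n$ \cite{Fo}. The integrals of Chern classes of its tangent and tautological bundles are universal polynomials in characteristic numbers on $S$ \cite{EGL}. For singular surfaces $S^{[n]}$ is poorly understood; see the problems in \cite{Je}. Already for hypersurfaces it can be reducible \cite{GL} and of dimension greater than $2n$. Keeping only the closure of the reduced subschemes does not restore the universal formulas (Proposition \ref{cone}). The problem is to find classes, intrinsic to $S$ and invariant under deformation, for which the theory of \cite{EGL} survives. The next two theorems solve it.

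\begin{theorem}
\label{mainA}
Let $S$ be a quasi-projective lci surface. There are canonical classes $\sO^{\vir}\in G_0(S^{[n]})$ and $[S^{[n]}]^{\vir}\in A_{2n}(S^{[n]})$, and for each polynomial $P$ in Chern classes a canonical class $P(T)^{\vir}\in A_*(S^{[n]})_{\mQ}$. They have the following properties.
\begin{enumerate}
\item For $P=1$ the last class is $[S^{[n]}]^{\vir}$. For smooth $S$ the three classes are $[\sO_{S^{[n]}}]$, $[S^{[n]}]$ and $P(T_{S^{[n]}})\cap[S^{[n]}]$.
\item The classes $[S^{[n]}]^{\vir}$ and $P(T)^{\vir}$ are compatible with specialization in flat projective families of lci surfaces.
\item The Riemann-Roch transformation satisfies $\tau(\sO^{\vir})=\td(T)^{\vir}$.
\end{enumerate}
\end{theorem}

\begin{theorem}
\label{mainB}
Let $S$ be a projective lci surface and $V_1,\dots,V_k\in K^0(S)$. For any polynomial $Q$ in the Chern classes of the $V_i^{[n]}$, the degree of $Q\cap P(T)^{\vir}$ is given by the same polynomial in the characteristic numbers of $(S,V_1,\dots,V_k)$ as for smooth surfaces.
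\end{theorem}

The construction starts from an embedding of $S$ in a smooth variety $Y$. The inclusion $j:S^{[n]}\to Y^{[n]}$ is the truncation of a quasi-smooth embedding, so it has a virtual Gysin homomorphism. However, $Y^{[n]}$ is itself singular and has no tangent bundle to pull back. The following vanishing removes this difficulty and is the main step toward Theorem \ref{mainA}.

\begin{proposition}
\label{introvanishing}
With rational coefficients, $j^!$ kills every cycle on $Y^{[n]}$ supported on subschemes of embedding dimension at least three.
\end{proposition}

\noindent Hence $j^!$ depends only on the restriction of a cycle to the locus of planar subschemes, which is smooth. This holds although $S^{[n]}$ is usually not contained in that locus. For Theorem \ref{mainB} we impose the condition $Z\subset S$ one point of $Z$ at a time. Each step is a residual intersection, so we do not need global equations for $S$.

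The lci hypothesis cannot be dropped: for the cone over a rational normal quartic no class is compatible with all smoothings (\S\ref{pinkham}). Our results also have limits within the lci case. We do not claim that $[S^{[n]}]^{\vir}$ comes from a perfect obstruction theory, and we do not compute Euler characteristics of the classical structure sheaf of $S^{[n]}$. In dimension at least three we prove that universal polynomials exist (Theorem \ref{universal}), but we do not determine them. In particular we do not settle Zhou's conjecture \cite{WZ,Hu} there.

The last section compares our results with those of Ellingsrud-G\"ottsche-Lehn, Rennemo and Hu for smooth varieties, with the degenerations of Li-Wu, and with other virtual classes.

\subsection{Notation}

All schemes are quasi-projective over $\mC$. Smooth and lci schemes have pure dimension but may be disconnected. We write $K^0$ and $G_0$ for the Grothendieck groups of vector bundles and of coherent sheaves, and $\tau:G_0\to A_*\otimes\mQ$ for the transformation of \cite[Chapter 18]{Fu}.

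Throughout, $X$ is an lci scheme of dimension $d$, and $i:X\to Y$ is a closed embedding in a smooth scheme of dimension $M$. Its normal bundle $N$ has rank $r=M-d$, and $T_X=T_Y|_X-N\in K^0(X)$. We set $H=Y^{[n]}$ and let $H_{\sm}$ be the closure in $H$ of the locus of reduced subschemes. For a vector bundle $V$ on $X$, the bundle $V^{[n]}$ on $X^{[n]}$ has fiber $H^0(V|_Z)$ at $Z$. This extends additively to $K^0(X)$.

For projective $X$, the \emph{characteristic numbers} of $(X,V_1,\dots,V_k)$ are the degrees on the cycle $[X]$ of the monomials of degree $d$ in the Chern classes of $T_X,V_1,\dots,V_k$. The ranks of the $V_i$ are always constant and fixed in advance.

\section{Derived Hilbert schemes}

This section recalls what we need about quasi-smooth morphisms and defines the virtual structure sheaf and the virtual class. The dimension $d$ is arbitrary.

\subsection{Virtual Gysin homomorphisms}

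A closed embedding of derived schemes is quasi-smooth if it is locally the derived zero locus of a section of a vector bundle. Its relative tangent complex is then $E[-1]$ for a vector bundle $E$, the normal bundle. The Chow groups of a derived scheme are those of its truncation. We use three facts.

\begin{enumerate}
\item[(G1)] A quasi-smooth morphism $f$ defines a bivariant class $f^!$, in the sense of \cite[Chapter 17]{Fu}, for the morphism of truncations. It is compatible with derived base change, and $(gf)^!=f^!g^!$. It is flat pullback for a smooth morphism and the refined Gysin map for a regular embedding. See \cite{Ma}, \cite[\S 4]{LS} and \cite{Kh}.

\item[(G2)] Let $f$ be a quasi-smooth closed embedding with normal bundle $E$ of rank $e$. Let $W$ be an integral scheme mapping to its target, and let $W_0\subset W$ be the classical preimage of its source. Then
\[
f^![W]=\{c(E)\cap s(W_0,W)\}_{\dim W-e}.
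\]
Indeed, $f^![W]$ is the intersection of the normal cone $C_{W_0}W\subset E$ with the zero section; compare \cite[Proposition 6.1]{Fu}.

\item[(G3)] Let $f:R\to T$ be such an embedding, with $T$ a classical scheme. Then
\[
\tau\Big(\sum_m(-1)^m[\pi_m\sO_R]\Big)=\td(E)^{-1}\cap f^!\tau(\sO_T).
\]
This is a case of the Grothendieck-Riemann-Roch theorem of Lowrey and Sch\"urg \cite[\S 7.1]{LS}. It allows $T$ to be singular, which is essential here.
\end{enumerate}

We also use that for smooth $G$ and any $G'\to G$, evaluation on $[G]$ identifies the bivariant group $A^*(G'\to G)$ with $A_*(G')$ \cite[Propositions 17.3.1 and 17.4.2]{Fu}.

\subsection{Lifting finite subschemes}

Let $T$ be a scheme and let $Z\subset T\times Y$ be a closed subscheme such that $p:Z\to T$ is finite and flat of degree $n$. For a $Y$-scheme $Y'$, define a functor on derived $T$-schemes by
\[
R_Z(Y')(T')=\operatorname{Map}_Y(Z\times_TT',Y').
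\]
This is a derived Weil restriction. It is representable and commutes with base change in $T$. When $Y'\to Y$ is quasi-smooth, its tangent complex over $T$ is the direct image under $p$ of the pullback of $T_{Y'/Y}$ \cite[\S 19.1]{Lu}.

\begin{lemma}
\label{lift}
\begin{enumerate}
\item The morphism $R_Z(X)\to T$ is a quasi-smooth closed embedding with normal bundle $p_*(N|_Z)$, of rank $nr$. Its truncation is the closed subscheme of $T$ over which $Z$ lies in $X$.
\item If $Z_0\subset Z$ is a closed subscheme flat over $T$, then $R_Z(X)\to R_{Z_0}(X)$ is a quasi-smooth closed embedding. Its normal bundle is the kernel of $p_*(N|_Z)\to p_*(N|_{Z_0})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t\in T$. If the support of $Z_t$ is not in $X$, then $R_Z(X)$ is empty near $t$. Otherwise the conormal bundle of $X$ is free near this finite set. So $X$ is cut out by a regular sequence $f_1,\dots,f_r$ on a neighborhood of it in $Y$. Near $t$, the functor $R_Z(X)$ is then the derived zero locus of the section $(f_1,\dots,f_r)$ of $(p_*\sO_Z)^{\oplus r}$. The formula for the tangent complex identifies the normal bundle globally, and (1) follows.

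For (2), the map $p_*(N|_Z)\to p_*(N|_{Z_0})$ is a surjection of vector bundles. By the transitivity triangle, the relative tangent complex is its kernel placed in degree one.
\end{proof}

\subsection{The virtual structure sheaf and the virtual class}

Apply Lemma \ref{lift} to the universal family over the classical scheme $H$. We obtain a quasi-smooth embedding $j:R\to H$ with truncation $X^{[n]}$ and normal bundle $N^{[n]}$. Locally $\sO_R$ is a Koszul complex, so it has finitely many nonzero homotopy sheaves.

\begin{definition}
Set $\sO^{\vir}=\sum_m(-1)^m[\pi_m\sO_R]\in G_0(X^{[n]})$ and $[X^{[n]}]^{\vir}=j^![H_{\sm}]\in A_{dn}(X^{[n]})$.
\end{definition}

\begin{lemma}
\label{change}
Let $q:Y'\to Y$ be smooth. Let $H'\subset Y'^{[n]}$ be the open set of subschemes that $q$ embeds in $Y$.
\begin{enumerate}
\item The induced map $\eta:H'\to H$ is smooth, with relative tangent bundle $T_q^{[n]}$.
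\item Suppose $i$ lifts to an embedding $X\to Y'$, with associated embedding $j':R'\to H'$. Then $R'\simeq R$ over $H$, and $j^!=j'^!\eta^*$.
\end{enumerate}
Consequently $\sO^{\vir}$ and $[X^{[n]}]^{\vir}$ do not depend on $Y$.
\end{lemma}

\begin{proof}
The Weil restriction $R_Z(Y')$ of the universal family is smooth over $H$, and hence classical. A lift of a closed embedding $Z\to Y$ is again a closed embedding. Thus $R_Z(Y')=H'$, which gives (1).

A lift of $Z$ from $Y$ to $X$ is the same as a lift to $Y'$ together with a further lift to $X$. This gives $R'\simeq R$, and (G1) gives the formula in (2).

As $\eta$ is smooth and preserves reducedness of subschemes, $\eta^*[H_{\sm}]$ is the cycle of the closure of the reduced locus in $H'$. So $Y$ and $Y'$ define the same classes. Two arbitrary embeddings are compared through their product.
\end{proof}

If $X$ is smooth we may take $Y=X$. The two classes are then the structure sheaf of $X^{[n]}$ and the cycle $[H_{\sm}]$.

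\section{Virtual characteristic classes}

In this section we prove Proposition \ref{introvanishing} in every dimension, and deduce Theorem \ref{mainA}.

\subsection{Subschemes of large embedding dimension}

Let $U\subset H$ be the open set of subschemes all of whose Zariski tangent spaces have dimension at most $d$.

\begin{proposition}
\label{vanishing}
The map $j^!:A_*(H)_{\mQ}\to A_{*-nr}(X^{[n]})_{\mQ}$ factors through the restriction $A_*(H)_{\mQ}\to A_*(U)_{\mQ}$.
\end{proposition}

\begin{proof}
We may assume $r>0$, since otherwise $U=H$. Let $G\to Y$ be the Grassmann bundle of $(d+1)$-dimensional subspaces of $T_Y$. A point of $Y$ and such a subspace define a subscheme of length $d+2$ of the first order neighborhood of that point. These subschemes form a flat family $Z_0\subset G\times Y$.

Let $j_0:R_{Z_0}(X)\to G$ be the embedding of Lemma \ref{lift}. The class $j_0^![G]$ has dimension
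\[
\dim G-(d+2)r=(d+r)+(d+1)(r-1)-(d+2)r=-1,
\]
so it is zero. Since $G$ is smooth, the bivariant class $j_0^!$ is zero. It therefore acts as zero on the Chow groups of every scheme over $G$.

Let $I\subset H\times G$ be the closed subscheme where $Z_0\subset Z$. It is closed in $Z\times_YG$, so it is proper over $H$. Its image is $H\setminus U$. Over $I$, Lemma \ref{lift}(2) factors the base change of $j$ as
\[
R_Z(X)\xrightarrow{\ g\ }R_{Z_0}(X)\longrightarrow I,
\]
where $g$ is quasi-smooth and the second map is the base change of $j_0$. By (G1), $j^!=g^!j_0^!=0$ on $A_*(I)$.

The pushforward $A_*(I)_{\mQ}\to A_*(H\setminus U)_{\mQ}$ is surjective, and $j^!$ commutes with proper pushforward. So $j^!$ kills all rational cycles supported on $H\setminus U$. The localization sequence finishes the proof.
\end{proof}

We also write $j^!$ for the induced map on $A_*(U)_{\mQ}$. It commutes with the Chern classes of any vector bundle defined on all of $H$.

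\subsection{Surfaces}

For the rest of this section $X=S$ has dimension two.

\begin{lemma}
\label{planar}
The scheme $U$ is smooth of dimension $Mn$, and $[H_{\sm}]$ restricts to $[U]$.
\end{lemma}

\begin{proof}
Any $Z\in U$ embeds in $\mA^2$, and hence diagonally in $Y\times\mA^2$. Consider the open subset of $(Y\times\mA^2)^{[n]}$ of subschemes that embed in both factors. By Lemma \ref{change}(1) it is smooth over $H$ of relative dimension $2n$, and smooth over $(\mA^2)^{[n]}$ of relative dimension $Mn$. Its image in $H$ is $U$. By \cite{Fo}, $(\mA^2)^{[n]}$ is smooth of dimension $2n$ and its reduced locus is dense. Both claims follow.
\end{proof}

The tangent bundle of $S^{[n]}$ ought to be $T_U-N^{[n]}$. The two terms live on different schemes, but Proposition \ref{vanishing} lets us apply one before $j^!$ and the other after it.

\begin{definition}
\label{charclass}
Let $P\in\mQ[c_1,c_2,\dots]$. Use the Whitney formula to write $P(A-B)=\sum_l P'_l(A)P''_l(B)$, as an identity in two sets of Chern class variables. Set
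\[
P(T)^{\vir}=\sum_l P''_l(N^{[n]})\cap j^!\big(P'_l(T_U)\cap[U]\big)\in A_*(S^{[n]})_{\mQ}.
\]
\end{definition}

This vanishes when $P$ is homogeneous of degree greater than $2n$, so it extends to power series. By Lemma \ref{planar}, $P=1$ gives $[S^{[n]}]^{\vir}$.

\begin{lemma}
\label{independent}
The class $P(T)^{\vir}$ does not depend on $Y$.
\end{lemma}

\begin{proof}
It is enough to treat the situation of Lemma \ref{change}(2). We may compute on $H'$, since it is an open neighborhood of $S^{[n]}$ in $Y'^{[n]}$. Its planar locus is $U'=\eta^{-1}(U)$. Put $C=T_q^{[n]}$, and let $N'$ be the normal bundle of $S$ in $Y'$. In K-theory,
\[
T_{U'}=\eta^*T_U+C \quad\text{on } U',\qquad N'^{[n]}=N^{[n]}+C\quad\text{on }S^{[n]}.
\]
The bundle $C$ is defined on all of $H'$, so its Chern classes commute with $j'^!$. They then cancel, by the formal identity $P((A+C)-(B+C))=P(A-B)$. The class defined by $Y'$ is therefore
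\[
\sum_l P''_l(N^{[n]})\cap j'^!\eta^*\big(P'_l(T_U)\cap[U]\big).
\]
Since $j'^!\eta^*=j^!$, this is the class defined by $Y$.
\end{proof}

\begin{theorem}
\label{rr}
We have $\tau(\sO^{\vir})=\td(T)^{\vir}$. If $S$ is projective and $E\in K^0(S^{[n]})$, then
\[
\chi(S^{[n]},\sO^{\vir}\otimes E)=\int\ch(E)\cap\td(T)^{\vir}.
\]
\end{theorem}

\begin{proof}
By (G3), $\tau(\sO^{\vir})=\td(N^{[n]})^{-1}\cap j^!\tau(\sO_H)$. By Proposition \ref{vanishing}, only the restriction of $\tau(\sO_H)$ to $U$ matters. As $U$ is smooth, that restriction is $\td(T_U)\cap[U]$. This proves the first formula. The second follows from the module property of $\tau$ and its covariance for proper maps.
\end{proof}

In particular $\tau(\sO^{\vir})$ has no component of dimension greater than $2n$, whatever the dimension of $S^{[n]}$.

\subsection{Families}

\begin{proposition}
\label{families}
Let $\sX\subset\mP^M\times B$ be a flat family of projective lci surfaces over a smooth variety $B$. There are classes on the relative Hilbert scheme whose Gysin restrictions to the fiber over each $b\in B$ are $[\sX_b^{[n]}]^{\vir}$ and $P(T)^{\vir}$.
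\end{proposition}

\begin{proof}
Take $Y=\mP^M$. The embedding $\sX\subset Y\times B$ is regular; let $\mathcal N$ be its normal bundle. Lemma \ref{lift}, applied to $Z\times B\to H\times B$, gives a quasi-smooth embedding $J$ into $H\times B$. Its truncation is the relative Hilbert scheme. By flatness $\sX_b$ is the derived fiber of $\sX$. Hence the base change of $J$ to $H\times\{b\}$ is the embedding $j$ for $\sX_b$.

Choose $\beta_l\in A_*(H)_{\mQ}$ extending $P'_l(T_U)\cap[U]$. Since $J^!$ commutes with the Gysin map of $\{b\}\to B$, the classes
\[
J^![H_{\sm}\times B]\qquad\text{and}\qquad\sum_lP''_l(\mathcal N^{[n]})\cap J^!(\beta_l\times[B])
\]
have the required restrictions.
\end{proof}

Taking $Y=S$ for smooth $S$ gives part (1) of Theorem \ref{mainA}. Parts (2) and (3) are Proposition \ref{families} and Theorem \ref{rr}.

\section{Universal polynomials}

We now prove Theorem \ref{mainB}. The dimension $d$ is again arbitrary, $X$ is projective, and $Y=\mP^M$ with hyperplane class $h$. Induction over flags of subschemes is the method of \cite{EGL}. Iterated residual intersections go back to Kleiman's multiple-point formulas \cite{Kl}.

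\subsection{A residual intersection formula}

Let $F$ be the projective scheme of flags $\emptyset=Z_0\subset Z_1\subset\dots\subset Z_n\subset Y$, where $Z_a$ has length $a$. We regard $\sO_{Z_a}$ as a sheaf of algebras on $F$. The kernel $\sL_a$ of $\sO_{Z_a}\to\sO_{Z_{a-1}}$ is a line bundle on $F$. The action of $\sO_{Z_a}$ on $\sL_a$ is a homomorphism $\sO_{Z_a}\to\sO_F$. It defines a section of $Z_a$, and so a morphism $x_a:F\to Y$. The support of $Z_a$ is $\{x_1,\dots,x_a\}$.

Let $\sigma_a$ be the composite $\sL_a\to\sO_{Z_a}\to\sO_F$, and let $D_a\subset F$ be its zero scheme. Over $D_a$ the section $x_a$ factors through $Z_{a-1}$. We write $D_a\cdot{}$ for intersection with the pseudo-divisor defined by the section $\sigma_a$ of $\sL_a^{-1}$. None of these objects depends on $X$.

Let $F_a\subset F$ be the closed subscheme where $Z_a\subset X$. Lemma \ref{lift} gives quasi-smooth embeddings
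\[
j_a:R_{Z_a}(X)\to F,\qquad g_a:R_{Z_a}(X)\to R_{Z_{a-1}}(X),
\]
and $j_a^!=g_a^!j_{a-1}^!$. The normal bundle of $g_a$ is $x_a^*N\otimes\sL_a$. Put $F'_a=F_{a-1}\cap x_a^{-1}(X)$. It contains both $F_a$ and $F_{a-1}\cap D_a$.

\begin{lemma}
\label{residual}
For $\xi\in A_*(F_{a-1})$ the following holds in $A_*(F'_a)$, where $i^!$ is taken along $x_a$:
\[
g_a^!\xi=i^!\xi-\sum_{m=1}^{r}c_{r-m}(x_a^*N)\,c_1(\sL_a)^{m-1}\cap(D_a\cdot\xi).
\]
\end{lemma}

\begin{proof}
We may assume $\xi=[W]$ for an integral subscheme $W\subset F_{a-1}$. We drop the index from $x_a$, $\sL_a$ and $\sigma_a$. Set $W_1=W\cap x^{-1}(X)$ and $W_2=W\cap F_a$. By (G2),
\begin{equation}
\label{segre}
g_a^![W]=\{c(x^*N\otimes\sL)\cap s(W_2,W)\}_{\dim W-r}.
\end{equation}
Over $W$ the ideal $I_X$ maps to zero in $\sO_{Z_{a-1}}$, so it maps into $\sL\subset\sO_{Z_a}$. Since $\sO_Y$ acts on $\sL$ through $x$, we obtain a homomorphism $\phi:x^*I_X\to\sL$. The zero scheme of $\phi$ is $W_2$, and the zero scheme of $\sigma\phi$ is $W_1$.

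Suppose first that $\sigma$ vanishes on $W$. Then $x$ maps $W$ into $X$, and $\phi$ is a section of $x^*N\otimes\sL$. So \eqref{segre} pushes forward to $c_r(x^*N\otimes\sL)\cap[W]$, by \cite[Proposition 14.1]{Fu}. We also have $i^![W]=c_r(x^*N)\cap[W]$ and $D_a\cdot[W]=-c_1(\sL)\cap[W]$. The claim is now the expansion of the top Chern class of a tensor product.

Suppose next that $\sigma$ is nonzero on $W$. Its zero scheme is a Cartier divisor $D$ with $\sO(-D)=\sL$. The description by $\phi$ shows that $I_{W_1}=I_D\cdot I_{W_2}$. Thus $W_2$ is the residual scheme to $D$ in $W_1$. The residual intersection theorem \cite[Theorem 9.2]{Fu} gives
\[
i^![W]=\{c(x^*N)\cap s(D,W)\}_{\dim W-r}+\{c(x^*N\otimes\sO(-D))\cap s(W_2,W)\}_{\dim W-r}.
\]
The second term is \eqref{segre}. Since $s(D,W)=\sum_{m\geq1}c_1(\sL)^{m-1}\cap[D]$, the first term is the sum in the statement.
\end{proof}

\subsection{Embedded schemes}

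By \emph{embedded numbers} we mean the characteristic numbers of $(X,V_1,\dots,V_k,\sO_X(1))$. Since $N=T_Y|_X-T_X$, the degree of any polynomial in $h$ and the Chern classes of $N,V_1,\dots,V_k$ is a fixed linear combination of them.

\begin{proposition}
\label{embedded}
Fix $M$, $d$, $n$, a class $\beta\in A_*(H)_{\mQ}$, and a polynomial $Q$ in the Chern classes of $N^{[n]},V_1^{[n]},\dots,V_k^{[n]}$. There is a polynomial in the embedded numbers that equals $\int Q\cap j^!\beta$ for all lci $X\subset\mP^M$ of dimension $d$ and all $V_1,\dots,V_k\in K^0(X)$.
\end{proposition}

\begin{proof}
The forgetful map $F\to H$ is proper and surjective. So $\beta$ lifts to $A_*(F)_{\mQ}$, and we may compute the degree on $F_n$. There $V^{[n]}=\sum_ax_a^*V\otimes\sL_a$ in K-theory, for every $V\in K^0(X)$. The classes $c_1(\sL_a)$ can be absorbed in the lift of $\beta$. It therefore suffices to prove the following statement for $a=n$.

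\begin{quote}
$(*_a)$ Fix $\gamma\in A_*(F)_{\mQ}$ and polynomials $\alpha_1,\dots,\alpha_a$ in the Chern classes of $N,V_1,\dots,V_k$. Then $\int x_1^*\alpha_1\cdots x_a^*\alpha_a\cap j_a^!\gamma$ is a fixed polynomial in the embedded numbers.
\end{quote}

For $a=0$ the number is the degree of $\gamma$, a constant. Assume $(*_{a-1})$, and apply Lemma \ref{residual} to $\xi=j_{a-1}^!\gamma$. We treat the resulting terms in turn.

Consider the term $i^!\xi$. The operation $i_*(\alpha_a\cap i^!(-))$ is an element of $A^*(\mP^M)_{\mQ}$, and so is determined by its value on $[\mP^M]$. It equals $\sum_m\big(\int_X\alpha_ah^m\big)h^{M-m}$. The contribution of this term is therefore
\[
\sum_m\Big(\int_X\alpha_ah^m\Big)\int x_1^*\alpha_1\cdots x_{a-1}^*\alpha_{a-1}\cap j_{a-1}^!\big(x_a^*h^{M-m}\cap\gamma\big).
\]
It has the required form by $(*_{a-1})$.

For the other terms, use $D_a\cdot j_{a-1}^!\gamma=j_{a-1}^!(D_a\cdot\gamma)$. The scheme $D_a$ is covered by the closed subschemes $D_{ab}=D_a\cap\{x_a=x_b\}$ with $b<a$. Write $D_a\cdot\gamma=\sum_{b<a}\gamma_b$ with $\gamma_b\in A_*(D_{ab})_{\mQ}$. This choice does not involve $X$. On $D_{ab}\cap F_{a-1}$ the maps $x_a$ and $x_b$ to $X$ agree. The $m$th summand in Lemma \ref{residual} thus contributes
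\[
-\sum_{b<a}\int x_b^*\big(\alpha_a\,c_{r-m}(N)\big)\,x_1^*\alpha_1\cdots x_{a-1}^*\alpha_{a-1}\cap j_{a-1}^!\big(c_1(\sL_a)^{m-1}\cap\gamma_b\big).
\]
After pushing $\gamma_b$ forward to $F$, each of these integrals is covered by $(*_{a-1})$.
\end{proof}

\subsection{Removing the embedding}

\begin{lemma}
\label{dense}
Let $X$ range over smooth projective schemes of dimension $d$, let $V_1,\dots,V_k$ range over $K^0(X)$, and let $L,L'$ range over very ample line bundles. The vectors of characteristic numbers of $(X,V_1,\dots,V_k,L,L')$ are Zariski dense in the affine space with one coordinate for each monomial of degree $d$ in the $c_m(T_X)$, the $c_m(V_i)$, $c_1(L)$ and $c_1(L')$.
\end{lemma}

\begin{proof}
Disjoint unions show that the set of vectors is closed under addition. So it is enough to show that it satisfies no linear relation.

A relation valid for very ample $L,L'$ is valid for all line bundles. Indeed, after twisting both by the $m$th power of an ample bundle, it becomes a polynomial in $m$ that vanishes for large $m$. Now let each $V_i$ be a sum of $d$ arbitrary line bundles and a multiple of $[\sO_X]$. A nonzero relation becomes a nonzero linear relation among the Chern numbers of $d$-folds with a list of line bundles. These numbers are linearly independent \cite[\S 2.3]{LP}.
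\end{proof}

The following theorem contains Theorem \ref{mainB}.

\begin{theorem}
\label{universal}
Fix $d$, $n$ and a polynomial $Q$ in the Chern classes of $V_1^{[n]},\dots,V_k^{[n]}$. As $X$ ranges over projective lci schemes of dimension $d$, each of the numbers
\[
\int Q\cap[X^{[n]}]^{\vir},\qquad\int Q\cap\tau(\sO^{\vir}),\qquad\int Q\cap P(T)^{\vir}\quad(\text{for }d=2)
\]
is a fixed polynomial in the characteristic numbers of $(X,V_1,\dots,V_k)$. This polynomial is determined by its values on smooth $X$.
\end{theorem}

\begin{proof}
Fix $M\geq2d+1$. For $X\subset\mP^M$, each number is a finite sum of integrals as in Proposition \ref{embedded}. The classes $\beta$ are, respectively, $[H_{\sm}]$, the class $\tau(\sO_H)$ (by (G3)), and extensions of the classes $P'_l(T_U)\cap[U]$. They do not depend on $X$. So the number is a polynomial $\Phi_M$ in the embedded numbers.

A smooth $X$ with a very ample bundle $L$ embeds in $\mP^M$ with $\sO_X(1)=L$, by generic projection. By Lemmas \ref{change} and \ref{independent}, the number does not depend on the embedding. Hence $\Phi_M$ takes the same value on $(X,V_1,\dots,V_k,L)$ and on $(X,V_1,\dots,V_k,L')$. By Lemma \ref{dense} this is an identity of polynomials, so $\Phi_M$ does not involve the numbers containing $h$.

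The same lemma shows that $\Phi_M$ is determined by smooth $X$. It is therefore independent of $M$. Finally, every projective lci scheme embeds in $\mP^M$ for large $M$.
\end{proof}

\section{Applications}
\label{applications}

\subsection{Closed formulas}

Let $S$ be a projective lci surface, and put $K=-c_1(T_S)$ and $c_2=\int_Sc_2(T_S)$. Riemann-Roch for lci schemes \cite[Corollary 18.3.1]{Fu} gives the usual expressions
\[
\chi(\sO_S)=\frac{K^2+c_2}{12},\qquad\chi(L)=\frac{L(L-K)}{2}+\chi(\sO_S).
\]
Write $\chi^{\vir}(E)=\chi(S^{[n]},\sO^{\vir}\otimes E)$ and $\Lambda_uE=\sum_mu^m\Lambda^mE$.

\begin{corollary}
\label{formulas}
Proposition \ref{lehn} holds. Moreover, for line bundles $L,L'$ on $S$ and $m\in\mathbb Z$,
\begin{align}
\sum_nz^n\int c_{2n}(T)^{\vir}&=\prod_{l\geq1}(1-z^l)^{-c_2},\label{euler}\\
\sum_nz^n\chi^{\vir}\big(\det L^{[n]}\otimes(\det\sO^{[n]})^{m-1}\big)&=A_1^{\chi(L)}A_2^{\chi(\sO_S)}A_3^{LK}A_4^{K^2},\label{verlinde}\\
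\sum_nz^n\chi^{\vir}\big(\Lambda_{-v}(L'^{[n]})^\vee\otimes\Lambda_{-u}L^{[n]}\big)&=\frac{(1-uz)^{\chi(L)}(1-vz)^{\chi(L'^\vee)}}{(1-z)^{\chi(\sO_S)}(1-uvz)^{\chi(L'^\vee\otimes L)}}.\label{wedge}
\end{align}
Here $A_1,\dots,A_4\in1+z\mQ[[z]]$ depend only on $m$. They are the universal Verlinde series of smooth surfaces \cite[\S 5]{EGL}.
\end{corollary}

\begin{proof}
For connected smooth surfaces, Proposition \ref{lehn} is proved in \cite{Vo,MOP}, formula \eqref{euler} in \cite{Go}, formula \eqref{verlinde} in \cite{EGL}, and formula \eqref{wedge} in \cite{WZ,Kr}. Both sides of each formula are multiplicative under disjoint union, so they agree for all smooth projective surfaces.

By Theorems \ref{rr} and \ref{universal}, each coefficient on the left is a polynomial in the characteristic numbers. The same is visibly true on the right. The two polynomials coincide by Lemma \ref{dense}.
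\end{proof}

Although $P(T)^{\vir}$ is defined with rational coefficients, its degrees satisfy all the integrality conditions of a manifold.

\begin{corollary}
The numbers $\int P(T)^{\vir}$ are the Chern numbers of a compact stably almost complex manifold of real dimension $4n$.
\end{corollary}

\begin{proof}
These numbers define a rational complex cobordism class. Let $\mathbf H(S)$ be the generating series of these classes over $n$. For a disjoint union of $a$ planes and $b$ smooth quadrics we have $(K^2,c_2)=a(9,3)+b(8,4)$ and
\[
\mathbf H=\mathbf H(\mP^2)^a\,\mathbf H(\mP^1\times\mP^1)^b.
\]
By Theorem \ref{universal} this formula holds for any $S$, with $a=K^2-8\chi(\sO_S)$ and $b=9\chi(\sO_S)-K^2$. Both exponents are integers, so the coefficients of $\mathbf H(S)$ are integral cobordism classes.
\end{proof}

\subsection{The classical cycle}

Let $S$ be an integral lci surface. Let $S^{[n]}_{\circ}$ be the closure in $S^{[n]}$ of the locus of $n$ distinct smooth points, with its reduced structure. It is integral of dimension $2n$. We compare its cycle with the virtual class.

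\begin{corollary}
Let $S$ be an integral projective surface with du Val singularities, and let $\mu:\widetilde S\to S$ be its minimal resolution. Then $[S^{[n]}]^{\vir}=[S^{[n]}_{\circ}]$, and
\[
\int_{S^{[n]}_{\circ}}Q\big(V_1^{[n]},\dots,V_k^{[n]}\big)=\int_{\widetilde S^{[n]}}Q\big((\mu^*V_1)^{[n]},\dots,(\mu^*V_k)^{[n]}\big).
\]
\end{corollary}

\begin{proof}
The scheme $S^{[n]}$ is irreducible \cite{Zh,CY}, so the virtual class is a multiple of $[S^{[n]}_{\circ}]$. The construction commutes with restriction to open subsets of $S$. Restricting to the smooth locus shows that the multiple is one.

We have $\mu^*K=K_{\widetilde S}$ and $\chi(\sO_S)=\chi(\sO_{\widetilde S})$. Hence the two surfaces have the same characteristic numbers, and Theorem \ref{mainB} applies.
\end{proof}

For worse singularities the classical cycle gives the wrong answer.

\begin{proposition}
\label{cone}
Let $S\subset\mP^3$ be the cone over a general plane curve of sufficiently large degree, and let $n=27$. Then $[S^{[n]}]^{\vir}-[S^{[n]}_{\circ}]$ is the class of a nonzero effective cycle. In particular, for sufficiently ample $L$, the integral of $c_1(L^{[n]})^{2n}$ over $S^{[n]}_{\circ}$ is strictly smaller than the value of the universal polynomial.
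\end{proposition}

\begin{proof}
Write $S=\{f=0\}$ for a form $f(y_1,y_2,y_3)$ of degree $m$. The surfaces $S_t=\{f=ty_0^m\}$ are smooth for $t\neq0$. By Proposition \ref{families}, the virtual class of $S^{[n]}$ is the limit cycle of the $S_t^{[n]}$. This cycle is effective and contains $S^{[n]}_{\circ}$. We show that it also contains a $54$-dimensional family of subschemes supported at the vertex.

Let $\mathfrak m$ be the ideal of the origin in $\mA^3$. The ideals $\mathfrak m^5\subset I\subset\mathfrak m^4$ of colength $27$ form a Grassmannian $G$ of dimension $7\cdot8=56$. Let $O\subset(\mA^3)^{[n]}$ be the open set where polynomials of degree at most $3$ inject into $\sO_Z$ and those of degree at most $4$ surject onto it. Taking top degree forms defines a morphism $\lambda:O\to G$, with $\lambda(Z)=\lim_{s\to0}sZ$. It is the identity on $G\subset O$.

By \cite{DJNT}, the scheme $G$ lies in the closure of the reduced subschemes of $\mA^3$. Hence $\lambda$ induces a dominant rational map $(\mA^3)^n\dashrightarrow G$. At a general point $(p_1,\dots,p_n)$, the kernel $\mathcal K$ of its differential has dimension $81-56=25$.

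For a set $J$ of indices, let $\rho(J)$ be the dimension of the span in $\mathcal K^\vee$ of the cotangent spaces at the $p_a$ with $a\in J$. By symmetry $\rho(J)$ depends only on $|J|$. It is submodular, and hence concave in $|J|$. So it increases strictly until it reaches $25$, and $\rho(J)\geq\min(|J|,25)$.

Rado's theorem \cite{Ra} says that a family of subspaces has linearly independent representatives if every $l$ of them span a space of dimension at least $l$. It provides covectors $\theta_a$ at $p_a$ whose restrictions span $\mathcal K^\vee$. After a small perturbation, $\theta_a(p_a)\neq0$ for all $a$.

For large $m$ there is a form $f$ with $f(p_a)=1$ and with $df$ proportional to $\theta_a$ at each $p_a$. The differential of $\lambda$ on $\{f=1\}^n$ is then injective at $(p_1,\dots,p_n)$. The existence of such a point is an open condition on $f$, because the affine surfaces $\{f=1\}$ form a smooth family. So for general $f$ the image of $\{f=1\}^n$ in $G$ has dimension $54$. This image consists of limits of the $S_t^{[n]}$, since $sp_a\in S_{s^m}$. It is not contained in $S^{[n]}_{\circ}$, which is irreducible of the same dimension and generically parametrizes reduced subschemes.

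The last assertion follows because $\det L^{[n]}$ is ample for sufficiently ample $L$.
\end{proof}

\subsection{Surfaces that are not local complete intersections}
\label{pinkham}

The cone $S\subset\mP^5$ over a rational normal quartic is a flat limit both of Veronese surfaces and of smooth quartic scrolls \cite{Pi}. For a smooth surface, Proposition \ref{lehn} gives the double point formula
\[
2\int_{S^{[2]}}s_4(L^{[2]})=(L^2)^2-10L^2-5LK-K^2+c_2.
\]
Both smoothings have $L^2=4$ and $LK=-6$. The pair $(K^2,c_2)$ is $(9,3)$ for the first and $(8,4)$ for the second, so the integrals are $0$ and $1$. Thus no class in $A_4(S^{[2]})$ is the specialization of the fundamental class in both families. Theorem \ref{mainA} cannot be extended to all normal surfaces, or even to all surfaces with quotient singularities.

\subsection{Comparison with earlier results}

\subsubsection{Comparison with Ellingsrud-G\"ottsche-Lehn, Rennemo and Hu}

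For smooth surfaces, Theorem \ref{universal} is \cite[Theorem 4.1]{EGL}. Their recursion uses a finite locally free resolution of the universal ideal sheaf on $S^{[n]}\times S$. No such resolution exists when $S$ is singular, and Lemma \ref{residual} takes its place.

For smooth varieties of any dimension, Rennemo \cite{Re} proved universality of tautological integrals over geometric subsets, which include $H_{\sm}$. Hu obtained universal formulas for Euler characteristics of exterior powers of tautological bundles; see \cite[Remark 1.3]{Hu}. What is new in Theorem \ref{universal} is that singular lci schemes carry classes obeying the same polynomials. The closed forms in Corollary \ref{formulas} are taken from the smooth case and are not proved again here.

\subsubsection{Comparison with Li-Wu}

Li and Wu \cite{LW}, and Gulbrandsen, Halle and Hulek \cite{GHH}, construct well-behaved limits of Hilbert schemes for degenerations with normal crossings along smooth double loci. They do so by replacing the Hilbert scheme of the special fiber with a space of subschemes of its expansions. Our classes live on $S^{[n]}$ itself and allow arbitrary lci singularities.

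When a smoothing is given, specialization of course produces cycles on $S^{[n]}$ with the expected numbers. Proposition \ref{families} adds that their rational equivalence classes, with rational coefficients for the Chern classes, do not depend on the smoothing. For surfaces with no smoothing, that argument is not available.

\subsubsection{Comparison with other virtual classes}

If $X$ is the zero scheme of a regular section of a bundle $E$ on $Y$, then $j^!$ is the localized top Chern class of $E^{[n]}$. For curves on a smooth surface this description of the Hilbert scheme goes back to Altman, Iarrobino and Kleiman \cite{AIK}. There the ambient Hilbert scheme is smooth, and Proposition \ref{vanishing} is not needed.

Theorem \ref{rr} has the same shape as the virtual Riemann-Roch theorem of Fantechi and G\"ottsche \cite{FG}. Their theorem requires a perfect obstruction theory on the space itself, whereas ours exists only relative to the singular scheme $Y^{[n]}$. Our derived structure also differs from that of Ciocan-Fontanine and Kapranov \cite{CFK}, because we keep the ambient Hilbert scheme classical. B\'erczi and Minddal \cite{BM} construct perfect obstruction theories on Hilbert schemes of affine spaces from the associativity equations. Those classes have a different virtual dimension and do not concern singular surfaces.

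\begin{thebibliography}{DJNT}

\bibitem[AIK]{AIK} A. Altman, A. Iarrobino and S. Kleiman, \emph{Irreducibility of the compactified Jacobian}, in Real and complex singularities (Oslo 1976), 1977, 1--12.

\bibitem[BM]{BM} G. B\'erczi and F. Minddal, \emph{Virtual invariants from the non-associative Hilbert scheme}, arXiv:2512.11538.

\bibitem[CFK]{CFK} I. Ciocan-Fontanine and M. Kapranov, \emph{Derived Hilbert schemes}, J. Amer. Math. Soc. 15 (2002).

\bibitem[CY]{CY} A. Craw and R. Yamagishi, \emph{Hilbert schemes of points on canonical surfaces}, arXiv:2607.08913.

\bibitem[DJNT]{DJNT} T. Douvropoulos, J. Jelisiejew, B. I. U. N{\o}dland and Z. Teitler, \emph{The Hilbert scheme of 11 points in $\mC^3$ is irreducible}, in Combinatorial algebraic geometry, Fields Inst. Commun. 80, 2017.

\bibitem[EGL]{EGL} G. Ellingsrud, L. G\"ottsche and M. Lehn, \emph{On the cobordism class of the Hilbert scheme of a surface}, J. Algebraic Geom. 10 (2001).

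\bibitem[FG]{FG} B. Fantechi and L. G\"ottsche, \emph{Riemann-Roch theorems and elliptic genus for virtually smooth schemes}, Geom. Topol. 14 (2010).

\bibitem[Fo]{Fo} J. Fogarty, \emph{Algebraic families on an algebraic surface}, Amer. J. Math. 90 (1968).

\bibitem[Fu]{Fu} W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[G\"o]{Go} L. G\"ottsche, \emph{The Betti numbers of the Hilbert scheme of points on a smooth projective surface}, Math. Ann. 286 (1990).

\bibitem[GL]{GL} M. Graffeo and P. Lella, \emph{Components of the nested Hilbert scheme of few points}, arXiv:2601.16765.

\bibitem[GHH]{GHH} M. Gulbrandsen, L. Halle and K. Hulek, \emph{A GIT construction of degenerations of Hilbert schemes of points}, Doc. Math. 24 (2019).

\bibitem[Hu]{Hu} X. Hu, \emph{On singular Hilbert schemes of points: local structures and tautological sheaves}, \'Epijournal G\'eom. Alg\'ebrique 9 (2025), Article 15.

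\bibitem[Je]{Je} J. Jelisiejew, \emph{Open problems in deformations of Artinian algebras, Hilbert schemes and around}, arXiv:2307.08777.

\bibitem[Kh]{Kh} A. Khan, \emph{Virtual fundamental classes of derived stacks I}, arXiv:1909.01332.

\bibitem[Kl]{Kl} S. Kleiman, \emph{Multiple-point formulas I: iteration}, Acta Math. 147 (1981).

\bibitem[Kr]{Kr} A. Krug, \emph{Remarks on the derived McKay correspondence for Hilbert schemes of points and tautological bundles}, Math. Ann. 371 (2018).

\bibitem[LP]{LP} Y.-P. Lee and R. Pandharipande, \emph{Algebraic cobordism of bundles on varieties}, J. Eur. Math. Soc. 14 (2012); arXiv:1002.1500.

\bibitem[Le]{Le} M. Lehn, \emph{Chern classes of tautological sheaves on Hilbert schemes of points on surfaces}, Invent. Math. 136 (1999).

\bibitem[LW]{LW} J. Li and B. Wu, \emph{Good degeneration of Quot-schemes and coherent systems}, Comm. Anal. Geom. 23 (2015).

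\bibitem[LS]{LS} P. Lowrey and T. Sch\"urg, \emph{Grothendieck-Riemann-Roch for derived schemes}, arXiv preprint, 2012.

\bibitem[Lu]{Lu} J. Lurie, \emph{Spectral algebraic geometry}, manuscript, 2018.

\bibitem[Ma]{Ma} C. Manolache, \emph{Virtual pull-backs}, J. Algebraic Geom. 21 (2012).

\bibitem[MOP]{MOP} A. Marian, D. Oprea and R. Pandharipande, \emph{The combinatorics of Lehn's conjecture}, J. Math. Soc. Japan 71 (2019).

\bibitem[Pi]{Pi} H. Pinkham, \emph{Deformations of algebraic varieties with $\mathbb G_m$ action}, Ast\'erisque 20, 1974.

\bibitem[Ra]{Ra} R. Rado, \emph{A theorem on independence relations}, Quart. J. Math. 13 (1942).

\bibitem[Re]{Re} J. V. Rennemo, \emph{Universal polynomials for tautological integrals on Hilbert schemes}, Geom. Topol. 21 (2017).

\bibitem[Vo]{Vo} C. Voisin, \emph{Segre classes of tautological bundles on Hilbert schemes of surfaces}, Algebr. Geom. 6 (2019).

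\bibitem[WZ]{WZ} Z. Wang and J. Zhou, \emph{Tautological sheaves on Hilbert schemes of points}, J. Algebraic Geom. 23 (2014).

\bibitem[Zh]{Zh} X. Zheng, \emph{Irreducibility of the Hilbert schemes of points on surfaces with Kleinian singularities}, Comm. Algebra 51 (2023).

\end{thebibliography}

\end{document}
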